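# Local limit theorems for ρ-mixing inhomogeneous Markov chains

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove local limit theorems for additive functionals $S_n$ of inhomogeneous Markov chains with no lower or upper bound on the transition kernels. In the theorem of Merlevède, Peligrad and Peligrad, we replace ψ-mixing by a bound on the maximal correlation. We also replace their logarithmic non-lattice condition by a necessary and sufficient one: $Ee^{itS_n}\to0$ for all $t\ne0$. The same criterion holds for uniformly bounded functionals of every φ-mixing chain whenever the variance diverges, and for a large class of unbounded functionals of every ρ-mixing chain. When the criterion fails, we identify the local limit. We also prove a characteristic function inequality with the optimal constant, and a local version of Dobrushin's theorem at the sharp threshold $n^{1/3}\alpha_n\to\infty$.

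## 1. Setting and known results

Let $(\xi_k)_{k\ge1}$ be a Markov chain with marginals $P_k$ and transition kernels $Q_k$. The state spaces are arbitrary and may depend on $k$. For $k\le0$ let $\xi_k$ be constant. Let $X_k=g_k(\xi_k)$ be real, and put
$$S_n=\sum_{k=1}^nX_k,\qquad F_n(t)=Ee^{itS_n},\qquad W_n(t)=\sum_{k=1}^n\bigl(1-|Ee^{itX_k}|^2\bigr).$$
When second moments exist, put $\sigma_n^2=\operatorname{Var}S_n$ and $\tau_n^2=\sum_{k\le n}\operatorname{Var}X_k$.

Suppose $(S_n-A_n)/B_n$ converges in law to a continuous density $p$, and write $p_n(u)=p((u-A_n)/B_n)$. The non-lattice local limit theorem is the statement
$$\sup_{u\in\mathbb R}\Bigl|B_nEh(S_n-u)-p_n(u)\int h\Bigr|\to0\quad\text{for all }h\in C_c(\mathbb R).\tag{LLT}$$

**Mixing.** Let $\rho_m$ be the supremum over $k$ of the maximal correlation between $\xi_k$ and $\xi_{k+m}$, and let $\rho_0=1$. By the Markov property, $\rho_m$ also bounds the correlation between the past up to time $k$ and the future from time $k+m$, and $\rho_{m+m'}\le\rho_m\rho_{m'}$. The chain is *ρ-mixing* if $\rho_m<1$ for some $m$.

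The chain is *φ-mixing* if $\|E[Y\mid\xi_k]-EY\|_\infty\le\varepsilon_m\|Y\|_\infty$ for all $k$ and all functions $Y$ of $\xi_{k+m}$, where $\varepsilon_m\to0$. The decay is then exponential, and the chain is ρ-mixing. A uniform Doeblin minorization or Dobrushin contraction in any fixed number of steps implies φ-mixing.

Both properties pass to the chain $(\xi_k,\dots,\xi_{k+r})$. So results under either one cover functionals of $r+1$ consecutive states.

We use three published facts.

* If $Q_k(x,\cdot)\ge aP_k$ for all $k$, then $\rho_1\le1-a$ (Bradley's lemma; see [1]).
* If every $Q_k$ has Dobrushin contraction coefficient at most $1-\alpha$, then $\rho_1\le\sqrt{1-\alpha}$ [8].
* If $\rho_1<1$, then $\frac{1-\rho_1}{1+\rho_1}\tau_n^2\le\sigma_n^2\le\frac{1+\rho_1}{1-\rho_1}\tau_n^2$ [7, Proposition 13].

**The best known results.**

1. Merlevède, Peligrad and Peligrad [1, Theorem 1] prove (LLT) for centered summands satisfying Lindeberg's condition, when $aP_k\le Q_k(x,\cdot)\le bP_k$. With $\gamma=a^4/b$, they also assume:
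   * *Condition A:* $\frac\gamma8W_n(u/\tau_n)>g(u)$ for $1\le|u|\le\delta\tau_n$ and large $n$, where $e^{-g}$ is integrable.
   * *Condition B:* near each $t\neq0$, $\frac\gamma8W_n\ge c\log\tau_n$ for large $n$, with $c>1$.

   In [2] they remove the upper bound $b$ and allow other limit laws. They keep versions of Conditions A and B, and their main estimate is $|F_n|\le\exp(-a^4W_n/16)$.

2. Dolgopyat and Sarig [3] give a complete local theory, including the reducible case, for uniformly bounded functionals $f_k(\xi_k,\xi_{k+1})$ of uniformly elliptic chains. Ellipticity means bounded transition densities together with a lower bound on the two-step densities.

3. Hafouta, Pathirana and Williams [4] assume a one-step minorization $Q_k(x,\cdot)\ge\varepsilon m_k$ and uniformly bounded $g_k$. They prove (LLT) if $\sum_k(1-|m_k(e^{itg_k})|)=\infty$ for all $t\ne0$ and $\sum_{k\le n}\operatorname{Var}_{m_k}g_k\ge c\tau_n^2\to\infty$. A second version assumes a rate of divergence instead of the variance comparison. They treat general φ-mixing chains only in a random environment with a suitable periodic point.

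4. For stationary ρ-mixing chains, (LLT) is known by spectral methods [6]. Hafouta [5] treats functionals of the whole path, under continuity assumptions and lower bounds on the backward kernels.

For independent summands, equidistribution criteria go back to Prokhorov, Rozanov and Mukhin; see [11, 12].

## 2. New results

**Theorem 1.** *If $\rho_1\le\rho<1$, then for all $n$ and $t$,*
$$|F_n(t)|^2\le\exp\Bigl(-\frac{1-\rho}{1+\rho}\,W_n(t)\Bigr).$$
*The constant is optimal for every $\rho$.*

Even under the hypothesis of [2], this improves the exponent $a^4/16$ to $a/(4-2a)$.

The local theorems start from the following assumption.

**(C)** $B_n\to\infty$, the sequence $(S_n-A_n)/B_n$ converges in law, and $\max_{k\le n}P(|X_k|>\varepsilon B_n)\to0$ for every $\varepsilon>0$.

Let $H$ be a discrete subgroup of $\mathbb R$. Define
$$h_H\equiv\int h\quad\text{if }H=\{0\},\qquad h_H(x)=\ell\sum_{j\in\mathbb Z}h(x+j\ell)\quad\text{if }H=\tfrac{2\pi}{\ell}\mathbb Z,\ \ell>0.$$
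We say that **the full local theorem holds with group $H$** if the limit law has a bounded continuous density $p$ and the following three statements hold.

* **(L1)** For all $h\in C_c(\mathbb R)$, $\ \sup_u|B_nEh(S_n-u)-p_n(u)\,Eh_H(S_n-u)|\to0$.
* **(L2)** (LLT) holds *if and only if* $F_n(t)\to0$ for every $t\ne0$.
* **(L3)** If the $X_k$ are integer valued, then $\sup_{j\in\mathbb Z}|B_nP(S_n=j)-p_n(j)|\to0$ *if and only if* $S_n$ is asymptotically uniform modulo every integer $q\ge2$.

**Theorem 2.** *Assume $\rho_1<1$ and (C). Assume that for some $\delta>0$ and some $0<\kappa<\frac{1-\rho_1}{2(1+\rho_1)}$,*
$$\lim_{T\to\infty}\limsup_{n\to\infty}B_n\int_{T/B_n\le|t|\le\delta}e^{-\kappa W_n(t)}\,dt=0.\tag{A*}$$
*Then the full local theorem holds with $H=\{t:\sup_nW_n(t)<\infty\}$. In particular, (LLT) holds if $W_n(t)\to\infty$ for each $t\ne0$, however slowly. In that case the last requirement in (C) is not needed.*

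**Corollary 3.** *Let $\rho_1<1$ and $\tau_n\to\infty$. Let the $X_k$ be centered and satisfy Lindeberg's condition, and assume (A\*) with $B_n=\sigma_n$. Then the full local theorem holds with $A_n=0$, $B_n=\sigma_n$ and the standard normal density.*

Under the hypotheses of [1] we have $\gamma/8<a/(4-2a)\le\frac{1-\rho_1}{2(1+\rho_1)}$ and $\sigma_n\asymp\tau_n$. So Condition A implies (A\*), and Condition B implies $W_n(t)\to\infty$. Hence Corollary 3 contains the main theorem of [1]. In the same way, Theorem 2 contains the general non-lattice theorem of [2].

If we only know that $\rho_m<1$ for some $m>1$, the marginal laws no longer control $F_n$, because the sum may telescope. The next theorem, our main result, covers this case. Put $\mathcal F_k=\sigma(\xi_j:j\le k)$ and
$$M_{n,k}=E[S_n\mid\mathcal F_k]-E[S_n\mid\mathcal F_{k-1}],\qquad\text{so that}\quad\sum_{k=1}^nEM_{n,k}^2=\sigma_n^2 .$$

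**Theorem 4.** *Let the chain be ρ-mixing, let the $X_k$ be centered and square integrable, and let $\sigma_n\to\infty$. Assume (C) with $A_n=0$ and $B_n=\sigma_n$. Assume also that for some $R<\infty$,*
$$\liminf_{n\to\infty}\ \sigma_n^{-2}\sum_{k=1}^nE\bigl[M_{n,k}^2;\,|M_{n,k}|\le R\bigr]>0.\tag{M}$$
*Then the full local theorem holds with some discrete group $H$. If (LLT) fails, there are $\ell>0$ and functions $a_k$ with $|a_k|\le\ell$ such that*
$$\sum_kE\operatorname{dist}\bigl(X_k-a_k(\xi_k)+a_{k-1}(\xi_{k-1}),\ \ell\mathbb Z\bigr)^2<\infty.\tag{1}$$
*Both (C), with the standard normal limit, and (M) hold automatically in each of the following cases.*

*(a) The chain is φ-mixing and $\sup_k\|X_k\|_\infty<\infty$.*

*(b) $\tau_n=O(\sigma_n)$ and $\lim_{R\to\infty}\limsup_n\sigma_n^{-2}\sum_{k\le n}E[X_k^2;|X_k|>R]=0$. This holds, for example, if $(X_k^2)$ is uniformly integrable and $\liminf_n\sigma_n^2/n>0$.*

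Case (a) needs no ellipticity, no minorization and no growth rate for $\sigma_n$. It covers the chains and bounded functionals of both [3] and [4]. In particular, the variance comparison in [4] is unnecessary for (LLT), since the divergence condition there already gives $F_n(t)\to0$. We do not address the large deviation results of [3] or the Edgeworth expansions of [4].

**Example.** Let $\xi$ be a stationary standard Gaussian AR(1) chain with coefficient $r\in(0,1)$. Then $\rho_1=r$, but the chain is not φ-mixing and has no Doeblin minorization. Let
$$X_k=\operatorname{sign}\xi_k+\xi_k/\sqrt{k\log(k+1)}.$$
Then $\tau_n^2\sim n$. For $t\notin\pi\mathbb Z$, $W_n(t)$ grows linearly. For $t\in\pi\mathbb Z\setminus\{0\}$, $W_n(t)\sim t^2\log\log n$, so Condition B fails. Nevertheless, Theorems 1 and 4(b) give (LLT).

Our estimates are uniform, so they also apply to arrays whose mixing degenerates.

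**Theorem 5.** *For each $n$, consider a Markov chain of length $n$ whose kernels have Dobrushin contraction coefficient at most $1-\alpha_n$, with summands $|X_{n,k}|\le K$. Assume Dobrushin's condition $\alpha_n^3\tau_n^2\to\infty$. Assume that for each compact $J\subset(0,\infty)$,*
$$\frac{\alpha_n}{\log(2/\alpha_n)}\inf_{t\in J}W_n(t)\to\infty.\tag{2}$$
*Then (LLT) holds with $A_n=ES_n$, $B_n=\sigma_n$ and the standard normal density. For integer summands, assume (2) only for $J\subset(0,\pi]$. Then $\sup_j|\sigma_nP(S_n=j)-p_n(j)|\to0$.*

For instance, suppose all summands have the same bounded law, either non-lattice or integer valued with span 1. Then $n^{1/3}\alpha_n\to\infty$ suffices. This threshold is sharp: the Bernstein–Dobrushin example [8] has Bernoulli(1/2) summands and $\alpha_n\asymp n^{-1/3}$, and even the central limit theorem fails for it. Statulevičius [14] studied refinements of Dobrushin's theorem; I have not been able to compare Theorem 5 with all of that older literature.

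Some hypothesis beyond the central limit theorem and equidistribution is needed even for independent summands [10]. The next result shows that (A\*) is close to necessary.

**Proposition 6.** *Let $\rho_1<1$ and $\tau_n\to\infty$. Let $(X_k)$ be centered and tight, and satisfy Lindeberg's condition. Suppose the Gaussian (LLT) holds for $\sum_{k\in I_n}X_k$, normalized by its standard deviation, whenever $I_n\subset[1,n]$ are intervals with $\liminf\tau_n^{-2}\sum_{k\in I_n}EX_k^2>0$. Then (A\*) holds with $B_n=\sigma_n$ for every $\kappa>0$.*

The method is to bound $|F_n|$ by $e^{-cD_n}$, where $\sqrt{D_n}$ is subadditive in $t$. Subadditivity carries estimates near $t=0$ to every other frequency.

## 3. Proof of Theorem 1

The following notation is used throughout. Fix $t$ and put
$$z_k=e^{itX_k},\qquad w_k=E[e^{itS_k}\mid\xi_k],\qquad N_k=N_k(t)=\|w_k\|_2,\qquad w_0=1.$$
The Markov property gives $w_k=z_kE[w_{k-1}\mid\xi_k]$. So $N_n(t)$ is nonincreasing in $n$. It is continuous in $t$, and $|F_n|\le N_n$. While $N_k>0$, set $y_k=w_k/N_k$ and $\lambda_k=N_k/N_{k-1}\in(0,1]$. Then
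$$\|y_k\|_2=1,\qquad\lambda_ky_k=z_kE[y_{k-1}\mid\xi_k].\tag{3}$$
For complex $Y$, write $\operatorname{Var}Y=E|Y-EY|^2$.

We prove that
$$N_n^2\le\exp\Bigl(-\frac{1-\rho}{1+\rho}W_{n-1}(t)\Bigr).\tag{4}$$
The inequality of Theorem 1 follows: if we replace $\xi_{n+1}$ by a constant, then $N_{n+1}=|F_n|$.

We may assume $N_n>0$ and, by continuity, $\rho>0$. Put
$$\theta_k=1-|Ez_k|^2,\qquad\beta_k=\operatorname{Var}y_k,\qquad\beta_k'=\operatorname{Var}(\bar z_ky_k).$$
On unit vectors of $L^2$, the function $(1-|\langle f,g\rangle|^2)^{1/2}$ satisfies the triangle inequality, because it is the norm of the difference of the two rank-one projections. Applied to $1$, $z_k$ and $y_k$, this gives
$$\sqrt{\theta_k}\le\sqrt{\beta_k}+\sqrt{\beta'_k},\qquad\sqrt{\beta_k}\le\sqrt{\beta_k'}+\sqrt{\theta_k}.\tag{5}$$
Since also $\theta_k\le1$, we get
$$\theta_k\le\min\{1,(1+\rho)\beta_k\}+\min\{1,(1+\rho^{-1})\beta_k'\}.$$
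As $\beta_1'=0$, it follows that $W_{n-1}\le\sum_{k=2}^n\Gamma_k$, where
$$\Gamma_k=\min\{1,(1+\rho)\beta_{k-1}\}+\min\{1,(1+\rho^{-1})\beta_k'\}.$$

Fix $k$. Let $x=\lambda_k^2$ and $v=\operatorname{Var}E[y_{k-1}\mid\xi_k]$, so that $v\le\rho^2\beta_{k-1}$. By (3),
$$x=1-\beta_{k-1}+v,\qquad\beta_k'=v/x.\tag{6}$$
Hence $\beta_{k-1}\le(1-x)/(1-\rho^2)$ and $\beta_k'\le\rho^2\beta_{k-1}/x$. Therefore
$$\frac{1-\rho}{1+\rho}\Gamma_k\le\min\Bigl\{2\,\frac{1-\rho}{1+\rho},\ \frac{1-x}{x}\cdot\frac{x+\rho}{1+\rho}\Bigr\}\le2\,\frac{1-x}{1+x}\le-\log x .$$
For the middle inequality, use the first term if $x\le\rho$. If $x\ge\rho$, use the second term together with $\frac{x+\rho}{1+\rho}\le\frac{2x}{1+x}$. Summing over $k$ proves (4).

For optimality, take the stationary symmetric $\pm1$ chain with $E\xi_k\xi_{k+1}=-\rho$, and let $X_k=\xi_k$. Then $\rho_1=\rho$. As $t\to0$, $-\log|F_n(t)|^2/W_n(t)\to\sigma_n^2/n$. As $n\to\infty$, this ratio tends to $\frac{1-\rho}{1+\rho}$. ∎

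## 4. From a subadditive bound to the local theorem

**Lemma 7.** *If the chain is ρ-mixing and (C) holds, then for all real $t$ and $s$,*
$$F_n(t+s/B_n)-F_n(t)F_n(s/B_n)\to0 .$$

*Proof.* Let $N=\lim_nN_n(t)$. For each fixed $j$,
$$\limsup_n|F_n(t+s/B_n)|\le\lim_nN_j(t+s/B_n)=N_j(t).$$
So if $N=0$, both terms tend to $0$.

Suppose $N>0$, and put $Z_n=e^{-itS_n}w_n$. For $j<n$, the Markov property gives $w_n=E[w_je^{it(S_n-S_j)}\mid\xi_n]$. By Pythagoras' theorem,
$$\|Z_j-Z_n\|_2^2=\|w_je^{it(S_n-S_j)}-w_n\|_2^2=N_j^2-N_n^2 .$$
So $Z_n$ converges in $L^2$ to some $Z$. Since $|Z_n|=|w_n|$, mixing gives
$$\operatorname{Var}|Z|=\lim_n\operatorname{Cov}(|w_n|,|w_{2n}|)=0.$$
Thus $|Z|=N$ almost surely. All these variables are bounded by $1$, so
$$\|N^2e^{itS_n}-\bar Z_jw_n\|_2=\|\bar ZZ-\bar Z_jZ_n\|_2\le\|Z-Z_j\|_2+\|Z-Z_n\|_2 .$$
Put $Y_n=e^{isS_n/B_n}$. It is therefore enough to show, for each fixed $j$, that
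$$E[\bar Z_jw_nY_n]-E[\bar Z_jw_n]\,EY_n\to0.\tag{7}$$

Fix $r$ and let $Y_n'=\exp(is(S_{n-r}-S_{j+r})/B_n)$. By (C), $E|Y_n-Y_n'|\to0$. The variables $\bar Z_j$, $Y_n'$ and $w_n$ depend on three time intervals at distance at least $r$ from each other. So, for large $n$, the left side of (7) with $Y_n'$ in place of $Y_n$ has modulus at most $3\rho_r$. Now let $r\to\infty$. ∎

Call a continuous function $D:\mathbb R\to[0,\infty)$ a *gauge* if it is even, $D(0)=0$, and $\sqrt D$ is subadditive.

**Proposition 8.** *Let the chain be ρ-mixing and assume (C). Suppose there are gauges $D_n$ and constants $0<\kappa<\kappa_0$, $\delta>0$ and $C$ such that:*

*(i) $N_n\le Ce^{-\kappa_0D_n}$;*

*(ii) $\lim_{T\to\infty}\limsup_nB_n\int_{T/B_n\le|t|\le\delta}e^{-\kappa D_n}\,dt=0$;*

*(iii) $\limsup_nB_n\int_{-L}^Le^{-\kappa D_n}\,dt<\infty$ for every $L$;*

*(iv) the group $H=\{t:\sup_nD_n(t)<\infty\}$ is discrete.*

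*Then the full local theorem holds with group $H$. If $H=\{0\}$, the last requirement in (C) is not needed.*

*Proof.* Let $\chi$ be the characteristic function of the limit law. By (i), (iii) and Fatou's lemma, $\chi$ is integrable. So the density $p$ exists and is bounded and continuous. Shrink $\delta$ so that the $\delta$-neighborhoods of the points of $H$ are disjoint.

*Step 1: away from $H$.* Let $J$ be compact and disjoint from $H$. By (i) and monotonicity, $N_n\downarrow0$ on $J$. The convergence is uniform by Dini's theorem. Also $|F_n|\le C'N_n^{1-\kappa/\kappa_0}e^{-\kappa D_n}$, so (iii) gives
$$B_n\int_J|F_n|\,dt\to0.\tag{8}$$

*Step 2: near $t_0\in H$.* Since $D_n(t_0)$ is bounded,
$$D_n(s)\le\Bigl(\sqrt{D_n(t_0+s)}+\sqrt{D_n(t_0)}\Bigr)^2\le\frac{\kappa_0}{\kappa}D_n(t_0+s)+C(t_0).$$
Thus $|F_n(t_0+s)|\le C'(t_0)e^{-\kappa D_n(s)}$. By (ii),
$$\lim_{T\to\infty}\limsup_nB_n\int_{T/B_n\le|s|\le\delta}|F_n(t_0+s)|\,ds=0.\tag{9}$$

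*Step 3: Fourier inversion.* Let $\mathcal G$ be the class of continuous $h$ such that $|h(x)|\le C_h/(1+x^2)$ and $\hat h(t)=\int e^{-itx}h(x)\,dx$ has compact support. For $h\in\mathcal G$,
$$B_nEh(S_n-u)=\frac{B_n}{2\pi}\int\hat h(t)e^{-itu}F_n(t)\,dt .$$
By (8) and (9), only finitely many intervals $|t-t_0|\le T/B_n$, with $t_0\in H$, contribute as $n\to\infty$ and then $T\to\infty$. By Lemma 7 and bounded convergence, such an interval contributes
$$\hat h(t_0)e^{-it_0u}F_n(t_0)\cdot\frac1{2\pi}\int_{-T}^Te^{-is(u-A_n)/B_n}\chi(s)\,ds+o(1),$$
uniformly in $u$. (For $t_0=0$, Lemma 7 is not needed.) Hence, uniformly in $u$,
$$B_nEh(S_n-u)=p_n(u)\sum_{t_0\in H}\hat h(t_0)e^{-it_0u}F_n(t_0)+o(1).$$
By Poisson summation, the sum equals $Eh_H(S_n-u)$. This is (L1) for $h\in\mathcal G$.

*Step 4: approximation.* The function
$$\omega(x)=\frac{\sin^2x}{x^2}+\frac{\cos^2x}{(x+\pi/2)^2}$$
belongs to $\mathcal G$ and is at least $c/(1+x^2)$. Let $h\in C_c$ and $\varepsilon>0$. Convolving $h$ with a Schwartz approximate identity whose Fourier transform has compact support gives $g\in\mathcal G$ with $|h-g|\le\varepsilon\omega$. Apply Step 3 to $g$ and to $\omega$. The upper limit of the error in (L1) for $h$ is then at most $2\varepsilon\|p\|_\infty\|\omega_H\|_\infty$. This proves (L1).

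*Step 5: (L2).* Suppose $F_n(t)\to0$ for all $t\ne0$. Approximating $h_H$ uniformly by trigonometric polynomials shows that $Eh_H(S_n-u)\to\int h$ uniformly in $u$. So (L1) gives (LLT).

Conversely, assume (LLT) and fix $t\ne0$. Choose a probability density $h\in C_c$ with $\hat h(t)\ne0$. The probability densities
$$q_n(x)=B_nEh(S_n-A_n-B_nx)\tag{10}$$
converge uniformly to $p$, and hence in $L^1$ by Scheffé's lemma. The characteristic function of $q_n$ at $s$ has modulus $|F_n(s/B_n)\hat h(s/B_n)|$. Taking $s=tB_n$ and using the Riemann–Lebesgue lemma,
$$|F_n(t)\hat h(t)|\le|\chi(tB_n)|+o(1)\to0.$$

*Step 6: (L3).* For integer summands $N_n(2\pi)=1$, so $2\pi\in H$ by (i). Hence $H=(2\pi/q)\mathbb Z$ for some integer $q\ge1$. Apply (L1) with $h$ supported in $(-1,1)$ and $h(0)=1$. Uniformly in $j\in\mathbb Z$,
$$B_nP(S_n=j)=p_n(j)\,q\,P(S_n\equiv j\bmod q)+o(1).$$
This proves sufficiency.

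For necessity, sum $P(S_n=j)=(p_n(j)+o(1))/B_n$ over those $j$ in a residue class modulo $q'$ that satisfy $|j-A_n|\le TB_n$. Letting $n\to\infty$ and then $T\to\infty$ shows that the probability of each class has lower limit at least $1/q'$. So each of these probabilities tends to $1/q'$. ∎

## 5. Proof of Theorem 2

We apply Proposition 8 with $D_n=W_n$ and $\kappa_0=\frac{1-\rho_1}{2(1+\rho_1)}$. If $X_k'$ is an independent copy of $X_k$, then
$$W_n(t)=\tfrac12\sum_{k\le n}\|e^{it(X_k-X_k')}-1\|_2^2.$$
So $W_n$ is a gauge, by Minkowski's inequality. Condition (i) follows from (4) and $W_n\le W_{n-1}+1$. Condition (ii) is (A\*).

For (iii) we use Wiener's positivity argument. The nonnegative function $G=e^{-\kappa W_n}$ is the characteristic function of a compound Poisson variable $Y$. The triangle function $\Lambda(s)=(1-|s|/\delta)_+$ has $\hat\Lambda\ge0$. So for every $t$,
$$\frac12\int_{|s|\le\delta/2}G(t+s)\,ds\le\int G(t+s)\Lambda(s)\,ds=E[e^{itY}\hat\Lambda(Y)]\le E\hat\Lambda(Y)\le\int_{-\delta}^\delta G.$$
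The last integral is $O(1/B_n)$ by (A\*). This proves (iii).

For (iv), convergence in law gives $s_0>0$ such that $|F_n(s/B_n)|\ge1/2$ for $|s|\le s_0$ and large $n$. By Theorem 1, $W_n(s/B_n)$ is bounded for these $s$ and $n$. Suppose $t_0\in H$ and $0<|t_0|<\delta$. By subadditivity, $W_n(t_0+s/B_n)$ is bounded too, say by $K$. Then for every $T$ the upper limit in (A\*) is at least $2s_0e^{-\kappa K}$, a contradiction. So $H$ is discrete. ∎

## 6. A gauge for every ρ-mixing chain

In this section assume $\rho_m\le\rho<1$. Unless indicated, constants depend only on $m$ and $\rho$. Define
$$D_n(t)=\inf\sum_{k=1}^n\|u_k-e^{itX_k}u_{k-1}\|_2^2,\tag{11}$$
where $u_0=1$ and each $u_k$ ranges over measurable functions of $\xi_k$ of modulus one.

**Lemma 9.** *$D_n$ is a gauge, and $N_n\le e^{-\kappa_0D_n}$ with $\kappa_0=(1-\rho^2)/(32m^2)$.*

*Proof.* Complex conjugation shows that $D_n$ is even. Given sequences $(u_k)$ for $t$ and $(u_k')$ for $t'$, use $(u_ku_k')$ for $t+t'$. For numbers of modulus one, $|aa'-bb'|\le|a-b|+|a'-b'|$. Minkowski's inequality then shows that $\sqrt{D_n}$ is subadditive. The choice $u_k=1$ gives $D_n(t)\to0=D_n(0)$ as $t\to0$. With subadditivity, this gives continuity.

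For the bound, we may assume $N_n>0$. Put $\epsilon_k=\|y_k-z_ky_{k-1}\|_2$, with $y_k=1$ and $\epsilon_k=0$ for $k\le0$. By (3), $\epsilon_k^2=2(1-\lambda_k)$. So
$$\sum_{k\le n}\epsilon_k^2\le-2\log N_n.$$
If real variables $U,V$ have correlation at most $\rho$, then $E(U-V)^2\ge(1-\rho^2)\operatorname{Var}U$. Hence
$$(1-\rho^2)\operatorname{Var}|y_k|\le\bigl\||y_k|-|y_{k-m}|\bigr\|_2^2\le m\sum_{j=k-m+1}^k\epsilon_j^2 .$$
Let $u_k=y_k/|y_k|$, with $u_k=1$ where $y_k=0$. Since $\|y_k\|_2=1$,
$$\|u_k-y_k\|_2^2=2(1-E|y_k|)\le2\operatorname{Var}|y_k|.$$
Minkowski's inequality now gives
$$\sum_{k\le n}\|u_k-z_ku_{k-1}\|_2^2\le\Bigl(1+\frac{2\sqrt2\,m}{\sqrt{1-\rho^2}}\Bigr)^2\sum_{k\le n}\epsilon_k^2\le-\frac{\log N_n}{\kappa_0}.\tag{12}$$
The left side is at least $D_n(t)$. ∎

Passing from $y_k$ to its phase is analogous to the proof of the Cheeger inequality for the connection Laplacian in [13].

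To bound $D_n$ from below we use Gordin's martingale decomposition, in the finite-horizon form of [8]. Fix $n$. Let $Y=(Y_1,\dots,Y_n)$, where $Y_j$ is an integrable complex function of $(\xi_{j-1},\xi_j)$. Define
$$(GY)_k=\sum_{j=k+1}^n\bigl(E[Y_j\mid\xi_k]-EY_j\bigr),\qquad(\mathcal MY)_k=E\Bigl[\sum_jY_j\Bigm|\mathcal F_k\Bigr]-E\Bigl[\sum_jY_j\Bigm|\mathcal F_{k-1}\Bigr].$$
Then $(GY)_0=(GY)_n=0$, and the Markov property gives
$$(\mathcal MY)_k=Y_k-EY_k+(GY)_k-(GY)_{k-1}.\tag{13}$$
In particular, $M_k:=M_{n,k}=(\mathcal MX)_k$ is a function of $(\xi_{k-1},\xi_k)$.

**Lemma 10.** *For $1<q<\infty$, we have $\sum_kE|(\mathcal MY)_k|^q\le C_q\sum_kE|Y_k|^q$.*

*Proof.* For $j>k$, the map $Y_j\mapsto E[Y_j\mid\xi_k]-EY_j$ has norm at most $\rho_{j-k-1}$ in $L^2$. Its norm is at most $2$ in $L^1$ and in $L^\infty$. By the Riesz–Thorin theorem, its $L^q$ norm decays exponentially in $j-k$. Young's inequality for sequences then gives $\sum_k\|(GY)_k\|_q^q\le C_q\sum_j\|Y_j\|_q^q$. Now use (13). ∎

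**Lemma 11.** *Suppose $\sum_kE[M_k^2;|M_k|\le R]\ge\eta\sigma_n^2>0$. Then there is $c=c(m,\rho,\eta)>0$ such that*
$$D_n(t)\ge c\,t^2\sigma_n^2-4\qquad\text{for }|t|\le c/R.\tag{14}$$
*Moreover, for every $\kappa>0$ and every interval $I\subset\mathbb R$ of length at most $c/R$,*
$$\sigma_n\int_Ie^{-\kappa D_n(t)}\,dt\le C(m,\rho,\eta,\kappa).\tag{15}$$

*Proof.* Adding constants to the $X_k$ changes neither $D_n$ nor $M_k$. So assume $EX_k=0$.

Take any sequence $(u_k)$ as in (11), and replace $u_n$ by $1$. This increases the sum in (11) by at most $4$. Call the new sum $\mathcal E$. Put
$$v_k=u_ke^{it(GX)_k},\qquad e_k=v_k-e^{itM_k}v_{k-1},\qquad r_k=(e^{itM_k}-1-itM_k)v_{k-1}.$$
By (13), $|e_k|=|u_k-z_ku_{k-1}|$. Also $|e^{ix}-1-ix|\le\min(x^2/2,2|x|)\le2|x|^{4/3}$. Therefore
$$\sum_kE|e_k|^2=\mathcal E,\qquad\sum_kE|r_k|^{3/2}\le2^{3/2}t^2\sigma_n^2 .$$

We have $v_k-v_{k-1}=e_k+r_k+itM_kv_{k-1}$ and $v_0=v_n=1$. Summing over $k$ gives
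$$\sum_k(e_k+r_k)=-it\sum_kM_kv_{k-1}.$$
The terms on the right are martingale differences. By the definition of $\mathcal M$, for each $k$,
$$-itM_kv_{k-1}=(\mathcal Me)_k+(\mathcal Mr)_k .$$
On the event $|M_k|\le R$, this gives $|tM_k|\le|(\mathcal Me)_k|+\min\{|(\mathcal Mr)_k|,\,|t|R\}$. On that event, therefore,
$$t^2M_k^2\le2|(\mathcal Me)_k|^2+2(|t|R)^{1/2}|(\mathcal Mr)_k|^{3/2}.$$
Take expectations, sum over $k$, and use Lemma 10 with $q=2$ and $q=3/2$:
$$\eta t^2\sigma_n^2\le C\mathcal E+C(|t|R)^{1/2}t^2\sigma_n^2 .$$
If $|t|R\le(\eta/(2C))^2$, then $\mathcal E\ge\eta t^2\sigma_n^2/(2C)$. This proves (14).

For (15), let $t_*$ minimize $D_n$ on the closure of $I$. (Expanding around a minimizer is an idea from [3], also used in [4].) For $t\in I$, subadditivity and (14) give
$$4D_n(t)\ge\Bigl(\sqrt{D_n(t)}+\sqrt{D_n(t_*)}\Bigr)^2\ge D_n(t-t_*)\ge c(t-t_*)^2\sigma_n^2-4.$$
Integrating the resulting Gaussian bound proves (15). ∎

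Central limit theorems of the following kind are known; see for example [7]. We include the short proof.

**Lemma 12.** *Let the $X_k$ be centered and square integrable.*

*(i) For all $R,K>0$,*
$$\sum_kE[M_k^2;|M_k|>K]\le C\frac{R^2\tau_n^2}{K^2}+C\sum_{k\le n}E[X_k^2;|X_k|>R].$$

*(ii) If $\sigma_n^{-2}\sum_kE[M_k^2;|M_k|>\varepsilon\sigma_n]\to0$ for all $\varepsilon>0$, then $S_n/\sigma_n\Rightarrow N(0,1)$.*

*Proof.* (i) Write $X=X'+X''$ with $X_k'=X_k1_{\{|X_k|\le R\}}$. Then
$$M_k^21_{\{|M_k|>K\}}\le16K^{-2}(\mathcal MX')_k^4+4(\mathcal MX'')_k^2 .$$
Apply Lemma 10 with $q=4$ and $q=2$.

(ii) Let $Y_k=M_k^21_{\{|M_k|\le\varepsilon\sigma_n\}}$. By Lemma 10,
$$\operatorname{Var}\sum_kY_k=\sum_kE(\mathcal MY)_k^2\le C\varepsilon^2\sigma_n^4.$$
Since $\varepsilon$ is arbitrary, the hypothesis yields $\sigma_n^{-2}\sum_kM_k^2\to1$ in $L^1$. It also yields $\sigma_n^{-2}E\max_kM_k^2\to0$. By McLeish's theorem [9], these two properties of a martingale difference array imply that $\sigma_n^{-1}\sum_kM_k\Rightarrow N(0,1)$. ∎

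**Proof of Corollary 3.** Here $\sigma_n\asymp\tau_n$. Apply Lemma 12(i) with $K=\varepsilon\sigma_n$ and $R=\varepsilon'\tau_n$. Letting $n\to\infty$ and then $\varepsilon'\to0$ verifies the hypothesis of Lemma 12(ii). Lindeberg's condition also gives the last requirement in (C). So Theorem 2 applies. ∎

**Proof of Theorem 4.** Apply Proposition 8 to the gauge (11), with $\kappa=\kappa_0/2$. Lemma 9 gives (i). By (M), Lemma 11 applies for all large $n$ with fixed $R$ and $\eta$. Then (14) gives (ii) with $\delta=c/R$. It also shows that $H\cap[-\delta,\delta]=\{0\}$, which gives (iv). Finally, (15) gives (iii).

Suppose (LLT) fails. By (L2), there is $t>0$ with $\inf_nN_n(t)>0$. The phases $u_k$ in (12) do not depend on $n$, so $\sum_{k\ge1}\|u_k-z_ku_{k-1}\|_2^2<\infty$. Put $\ell=2\pi/t$ and write $u_k=e^{ita_k(\xi_k)}$ with $|a_k|\le\ell$. The inequality $|e^{ix}-1|\ge\frac2\pi\operatorname{dist}(x,2\pi\mathbb Z)$ gives (1).

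It remains to treat cases (a) and (b). In both cases,
$$\lim_{K\to\infty}\limsup_n\sigma_n^{-2}\sum_kE[M_k^2;|M_k|>K]=0.\tag{16}$$
In case (a), exponential φ-mixing makes $(GX)_k$ uniformly bounded, and then (13) makes $M_{n,k}$ uniformly bounded. In case (b), use Lemma 12(i) with $R=\sqrt K$.

Now (16) implies (M). By Lemma 12(ii), it also implies the central limit theorem. The last requirement in (C) is clear in case (a), and follows from Chebyshev's inequality in case (b). ∎

## 7. Proof of Theorem 5

Dobrushin's theorem [8, Theorem 1.1] states that, for uniformly bounded summands, $\alpha_n^3\tau_n^2\to\infty$ implies $(S_n-ES_n)/\sigma_n\Rightarrow N(0,1)$.

Write $\alpha=\alpha_n$. Since $\rho_1\le\sqrt{1-\alpha}$, we have $\frac{1-\rho_1}{1+\rho_1}\ge\alpha/4$. So $\sigma_n^2\ge\alpha\tau_n^2/4\to\infty$, and Theorem 1 gives
$$|F_n|^{1/2}\le e^{-\alpha W_n/16}.\tag{17}$$

Group the chain into consecutive blocks of length $\lceil1/\alpha\rceil\le2/\alpha$; the last block may be shorter. The blocks form a Markov chain with $\rho_2\le e^{-1/2}$, and $S_n$ is an additive functional of this chain.

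For the original chain, Dobrushin contraction gives $|(GX)_k|\le2K/\alpha$. Summing (13) over a block shows that the martingale differences of the block chain are bounded by $R=8K/\alpha$.

Apply Lemmas 9 and 11 to the block chain, with $m=2$ and $\eta=1$. We obtain absolute constants $c,C>0$ such that, with $\delta_n=c\alpha/K$,
$$|F_n(t)|\le Ce^{-ct^2\sigma_n^2}\quad(|t|\le\delta_n),\qquad\sigma_n\int_I|F_n|^{1/2}\,dt\le C\quad(|I|\le\delta_n).\tag{18}$$

For $|t|\le1/K$ we have $W_n(t)\ge\frac23t^2\tau_n^2$, because $1-\cos x\ge x^2/3$ for $|x|\le2$. Fix $L>1/K$. Cut $[\delta_n,1/K]$ and $[1/K,L]$ into intervals of length $\delta_n$, with at most one shorter piece in each. On each piece, bound one factor $|F_n|^{1/2}$ by (17) and integrate the other using (18). This gives
$$\sigma_n\int_{\delta_n}^L|F_n|\,dt\le C\sum_{j\ge1}e^{-j^2\alpha\delta_n^2\tau_n^2/24}+C\Bigl(1+\frac L{\delta_n}\Bigr)\exp\Bigl(-\frac\alpha{16}\inf_{[1/K,L]}W_n\Bigr).$$
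The first term tends to $0$ because $\alpha^3\tau_n^2\to\infty$. The second tends to $0$ by (2). Together with the first bound in (18), we get
$$\lim_{T\to\infty}\limsup_n\sigma_n\int_{T/\sigma_n\le|t|\le L}|F_n|\,dt=0.$$
Steps 3 and 4 of Proposition 8, with $H=\{0\}$, use only this estimate and convergence in law. So (LLT) holds.

For integer summands we may assume $K\ge1$. Take $L=\pi$ and argue in the same way from $P(S_n=j)=\frac1{2\pi}\int_{-\pi}^\pi e^{-itj}F_n(t)\,dt$. ∎

## 8. Proof of Proposition 6

For an interval $I$, let $F_I$ and $W_I$ be the analogues of $F_n$ and $W_n$ for the chain $(\xi_k)_{k\in I}$. We first find $\delta>0$ and $C_0$ such that
$$|F_I(t)|^2\ge e^{-C_0W_I(t)}\qquad\text{for all intervals }I\text{ and all }|t|\le\delta.\tag{19}$$

Use the notation of Section 3 for this chain. Let $\rho'=(1+\rho_1)/2$, and choose $\beta\in(0,1/2]$ with $\rho_1/\sqrt{1-\beta}\le\rho'$. By tightness, there is $\delta>0$ such that $\theta_k\le(1-\rho')^2\beta$ for all $k$ and all $|t|\le\delta$.

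Starting from $\beta_0=0$, formulas (5) and (6) give by induction
$$\lambda_k^2\ge1-\beta_{k-1}>0,\qquad\sqrt{\beta_k}\le\rho'\sqrt{\beta_{k-1}}+\sqrt{\theta_k}\le\sqrt\beta.$$
By Minkowski's inequality, $\sum_k\beta_k\le(1-\rho')^{-2}W_I$. Appending a constant state, as in Section 3, gives $|F_I|^2\ge\prod_k(1-\beta_k)\ge e^{-2\sum_k\beta_k}$. This proves (19).

Now let $I_n$ be intervals as in the proposition. The standard deviation of the sum over $I_n$ is comparable to $\sigma_n$. Choose a probability density $h\in C_c$ with $|\hat h|\ge1/2$ on $[-\delta,\delta]$. The densities (10) for these sums converge uniformly and in $L^1$, and hence in $L^2$. By Plancherel's theorem and (19),
$$\lim_{T\to\infty}\limsup_n\sigma_n\int_{T/\sigma_n\le|t|\le\delta}e^{-C_0W_{I_n}(t)}\,dt=0.\tag{20}$$

Given $\kappa>0$, fix an integer $r\ge C_0/\kappa$. Lindeberg's condition gives $\max_{k\le n}EX_k^2=o(\tau_n^2)$. So we can split $[1,n]$ into intervals $I_n^1,\dots,I_n^r$, each carrying a fraction $1/r+o(1)$ of $\tau_n^2$. Then $\kappa W_n\ge C_0\min_jW_{I_n^j}$, so
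$$e^{-\kappa W_n}\le\sum_{j=1}^re^{-C_0W_{I_n^j}}.$$
Applying (20) to each term proves (A\*). ∎
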